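\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\N}{{\mathbb N}_0}
\begin{document}
\title{Oscillator partners of all orders, their polynomial algebras,\\ and complete sets of coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all smooth real potentials on the line that are intertwined with the harmonic oscillator by a differential operator of any order, and all differential ladder operators of each of them. For every such potential we find the closed span of all its coherent states. We prove that the coherent states of a single lowering operator resolve the unity on this span with a positive density. This gives a necessary and sufficient condition for a resolution of unity on the whole Hilbert space, which all Krein--Adler potentials satisfy. We also list the partners with a quadratic algebra and decide in each case whether a positive measure exists.
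\end{abstract}

\section*{Introduction}
The Darboux method \cite{Dar} turns the harmonic oscillator into new solvable systems, its supersymmetric (SUSY) partners \cite{Mie}. Cannata, Junker and Trost \cite{CJT} described the partners reached by a first-order intertwining operator. They gave ladder operators with a quadratic algebra and showed that the associated Barut--Girardello coherent states \cite{BG} resolve the unity on the excited states. Intertwiners of higher order \cite{AIS,BS,AS} produce many more potentials, and several families of them have been studied since. Fern\'andez and Hussin \cite{FH} treated any number of levels added below the ground state. Bermudez and Fern\'andez \cite{BF} found a sufficient condition for the algebra to remain quadratic, and the corresponding coherent states are in \cite{BCF}. A non-rational family with a cubic algebra appears in \cite{CFM}. For the rational, or Krein--Adler, potentials \cite{KA}, ladder operators with larger steps were found in \cite{MQ,CP} and classified in \cite{GGMM}; coherent states for some of them were constructed in \cite{HHMZ}. The positive measures known to us for these differential ladder operators are all Meijer $G$-functions. That construction needs restrictions on the parameters, and they fail in general, already for Krein--Adler potentials.

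Here we carry out the whole programme of \cite{CJT} with no restriction on the order or on the factorization energies. The next two sections develop the Darboux method in this generality and compute the smallest intertwiner between two partners. The last section contains four results. Result (I) parametrizes all partners bijectively by spectral data. Result (II) gives all their ladder operators and algebras, and extends \cite{GGMM} to all non-rational partners. The main result is (III). It identifies the closed span of all coherent states and resolves the unity on it with a positive density, for every partner. Its proof rests on a positivity theorem for products of Pochhammer symbols with possibly negative or complex parameters. Result (IV) lists the quadratic algebras. It contains a converse to the theorem of \cite{BF} and shows that the third-order coherent states of \cite{HHMZ} admit no positive measure.

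\section*{The Darboux method in arbitrary order}
We write $\partial=d/dx$ and choose units in which the oscillator is
\begin{equation}
H_0=-\partial^2+\frac{x^2}{4}-\frac12=a^\dagger a ,\qquad a=\partial+\frac x2 ,
\end{equation}
with spectrum $\N=\{0,1,2,\dots\}$. The coordinate of \cite{CJT} is $x/\sqrt2$, and the energies there are larger by $\frac12$.

Let $H_j=-\partial^2+V_j$. An \emph{intertwiner} from $H_1$ to $H_2$ is a non-zero differential operator $L$ with smooth coefficients such that
\begin{equation}\label{int}
H_2L=LH_1 .
\end{equation}
A \emph{partner} is a Hamiltonian $H=-\partial^2+V$, with $V$ smooth and real on $\mathbb R$, for which there is an intertwiner from $H_0$ to $H$. Nothing is assumed about the growth of $V$. If $L_1,L_2$ lead from $H_0$ to partners $H_1,H_2$, then $L_2L_1^\dagger$ leads from $H_1$ to $H_2$. Powers of $a$ and $a^\dagger$ show that along with $H$ every $H+m$, $m\in\mathbb Z$, is a partner.

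We recall the standard factorization of $L$ \cite{BS,AS}, allowing complex potentials for the moment. The top-order terms of (\ref{int}) show that the leading coefficient of $L$ is constant, and we set it equal to one. The kernel of $L$ is invariant under $H_1$, so it contains some $u\ne0$ with $H_1u=\epsilon u$. On an interval where $u$ has no zeros we put
\begin{equation}\label{step}
w=u'/u,\qquad A=\partial-w,\qquad \tilde V=V_1-2w'=2w^2-V_1+2\epsilon .
\end{equation}
Then $AH_1=\tilde HA$ and $L=\tilde LA$, where $\tilde L$ intertwines $\tilde H$ with $H_2$. With $A^t=-\partial-w$ and $\Wr(f,g)=fg'-f'g$ one has
\begin{equation}\label{wr}
A^tA=H_1-\epsilon,\qquad \Wr(Af,Ag)=(E-\epsilon)\Wr(f,g)
\end{equation}
for solutions $f,g$ at energy $E$.

We apply this near infinity. Say that a potential has \emph{type} $\kappa$ at $+\infty$ if $V=x^2/4-1/2+\kappa+O(x^{-2})$. For every $E\in\mathbb C$ there are then solutions with
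\begin{equation}\label{asy}
\begin{aligned}
\psi^+&\sim x^{E-\kappa}e^{-x^2/4}, & (\psi^+)'/\psi^+&=-x/2+(E-\kappa)/x+O(x^{-3}),\\
\chi&\sim x^{\kappa-E-1}e^{x^2/4}, & \chi'/\chi&=x/2+(\kappa-E-1)/x+O(x^{-3}).
\end{aligned}
\end{equation}
Indeed, if $y$ is either leading term, then $q=V-E-y''/y=O(x^{-2})$, and $yf$ is a solution when
\[
f'(x)=y(x)^{-2}\int_b^x q\,y^2f,\qquad f(\infty)=1 .
\]
Work on $[x_0,\infty)$ with $x_0$ large, and take $b=\infty$ for $\psi^+$ and $b=x_0$ for $\chi$. The right-hand side is $O(x^{-3})\sup|f|$, so the iteration converges and gives (\ref{asy}). It converges locally uniformly in $E$, so $\psi^+$ is entire in $E$.

Every non-zero solution $u$ is therefore free of zeros near $+\infty$, and $u'/u$ has one of the two forms in (\ref{asy}). Substitution into (\ref{step}) shows that $\tilde V$ again has a type, with
\begin{equation}\label{rule}
\begin{aligned}
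&u\text{ decaying:} &\tilde\kappa&=\kappa+1, & A\psi^+&=(E-\epsilon)\,\tilde\psi^+,\\
&u\text{ growing:} &\tilde\kappa&=\kappa-1, & A\psi^+&=-\tilde\psi^+ .
\end{aligned}
\end{equation}
At $-\infty$ we define the type and the solution $\psi^-\sim|x|^{E-\kappa}e^{-x^2/4}$ by reflection. The rule (\ref{rule}) holds there with $-A$ in place of $A$.

Induction on the order, starting from $H_0$, shows that every partner has an integer type at each end. Its spectrum $S$ is thus discrete, simple and bounded below. The equation $w'=V_1-\epsilon-w^2$ and the same induction show that the potentials, the coefficients of intertwiners and all their derivatives grow at most polynomially. Hence the eigenfunctions are Schwartz functions, and we may integrate by parts freely. The entire function $W(E)=\Wr(\psi^+,\psi^-)$ vanishes exactly on $S$. Its zeros are simple, because the Green function of a self-adjoint operator has simple poles.

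For a monic intertwiner $L$ of order $N$ between two partners, (\ref{wr}) and (\ref{rule}) give
\begin{equation}\label{basic}
L\psi_1^\pm=p_\pm(E)\,\psi_2^\pm,\qquad L^tL=P(H_1),\qquad p_+p_-W_2=P\,W_1 .
\end{equation}
Here $L^t$ is the formal transpose, $P$ is a monic polynomial of degree $N$, and $p_+,p_-$ are polynomials whose leading coefficients are $1$ or $-1$. The identities are first obtained for solutions on a half-line. They hold on $\mathbb R$ because a solution is determined by its values there, and a differential operator is determined by its action on all solutions.

\section*{Spectral data and minimal intertwiners}
For a partner $H$ we define real constants $c(s)\neq0$ by
\begin{equation}
\psi^-(x,s)=c(s)\,\psi^+(x,s),\qquad s\in S .
\end{equation}
Such constants were used by McKean and Trubowitz \cite{MT} as coordinates on an isospectral class of the oscillator. For $H_0$ we have $c(n)=(-1)^n$. In general the pair $(S,c)$ has three properties.
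\begin{itemize}
\item[(A1)] $S\subset\mathbb R$, and the symmetric difference $S\triangle\N$ is finite.
\item[(A2)] $c$ is positive at the lowest level and alternates in sign along $S$.
\item[(A3)] $c(n)=(-1)^nR(n)$ for all large integers $n$, where $R$ or $-R$ is a quotient of monic real polynomials.
\end{itemize}
Property (A2) is Sturm's oscillation theorem. For the others, take the real part of a monic intertwiner from $H_0$ and use (\ref{basic}); this gives $R=p_+/p_-$. We call any pair $(S,c)$ with these properties \emph{admissible}. It determines $R$.

Now let $H_1,H_2$ be partners. Write $R_2/R_1=r_+/r_-$ with coprime real polynomials whose leading coefficients are $1$ or $-1$, and define the finite sets
\begin{equation}
\Delta=\{s\in S_1\cap S_2:\ r_+(s)c_1(s)\ne r_-(s)c_2(s)\},\qquad Z=(S_1\setminus S_2)\cup\Delta .
\end{equation}
Applying an intertwiner $L$ to $\psi_1^-=c_1\psi_1^+$ gives
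\begin{equation}\label{cond}
p_-(s)\,\psi_2^-(x,s)=c_1(s)\,p_+(s)\,\psi_2^+(x,s),\qquad s\in S_1 .
\end{equation}
Regard this as a condition on a pair of polynomials. For large $s$ it says that $p_\pm=g\,r_\pm$ with a polynomial $g$. For the remaining $s$ it says exactly that $g$ vanishes on $Z$; here we use that $\psi_2^+$ and $\psi_2^-$ are independent for $s\notin S_2$. The solutions of (\ref{cond}) are therefore $p_\pm=q\,g_0r_\pm$, where $g_0=\prod_{s\in Z}(E-s)$ and $q$ is any polynomial.

The factor $q$ can be divided out of $L$. Write $L=\sum_j(X_j\partial+Y_j)H_1^j$. On solutions it acts as $X\partial+Y$, with $X,Y$ polynomial in $E$. Cramer's rule gives
\begin{equation}
XW_1=p_-\psi_2^-\psi_1^+-p_+\psi_2^+\psi_1^-,\qquad
YW_1=p_+\psi_2^+(\psi_1^-)'-p_-\psi_2^-(\psi_1^+)' .
\end{equation}
After division by $q$ the right-hand sides still vanish on $S_1$, since $g_0r_\pm$ satisfy (\ref{cond}). The zeros of $W_1$ are simple, so $X/q$ and $Y/q$ are entire in $E$ and hence polynomial. Thus $L=L_0\,q(H_1)$ with a differential operator $L_0$ obeying $L_0\psi_1^\pm=g_0r_\pm\psi_2^\pm$. This relation shows that $L_0$ is a real intertwiner, monic up to sign, and independent of $L$. By (\ref{basic}) the quotient $W_2/W_1$ is rational, with simple zeros on $S_2\setminus S_1$ and simple poles on $S_1\setminus S_2$.

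It follows that \emph{the intertwiners from $H_1$ to $H_2$ are exactly the operators $L_0\,q(H_1)$ with $q\neq0$ a polynomial, and $L_0^\dagger L_0=P(H_1)$ with the monic polynomial}
\begin{equation}\label{P}
P(E)=\pm\, r_+(E)\,r_-(E)\prod_{s\in S_1\triangle S_2}(E-s)\prod_{s\in\Delta}(E-s)^2 .
\end{equation}
Moreover, $L_0$ annihilates the eigenstate at $s\in S_1$ if and only if $s\in Z$, because $r_+(s)\ne0$ on $S_1\setminus Z$. Andrianov and Sokolov \cite{AS} characterized removable polynomial factors by the Jordan form of $H_1$ on $\ker L$. Formula (\ref{P}) gives the minimal operator from the spectral data alone.

\section*{The partners of the harmonic oscillator}
If two partners have the same data, (\ref{P}) gives $P=1$. Then $L_0$ is a constant and the partners coincide.

To see that all admissible data occur, we use three familiar transformations of a partner $H$. For real $\epsilon<\min S$ the solutions $\psi^\pm(\cdot,\epsilon)$ are positive. The effect of each transformation is read off from (\ref{rule}) and (\ref{basic}).
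\begin{itemize}
\item[(i)] Take $\epsilon<\min S$ and $u=t\psi^++\psi^-$ with $t>0$. This adds the level $\epsilon$ and reverses the sign of $c$ on $S$. The new eigenfunction is $1/u$. By (\ref{asy}) we have $\Wr(\psi^+,\chi)=1$, so $\psi^-\sim W\chi$ at $+\infty$, and symmetrically at $-\infty$. Hence $1/u=\tilde\psi^+/W=\tilde\psi^-/(tW)$, that is, $\tilde c(\epsilon)=t$.
\item[(ii)] Take $\epsilon<\min S$ and $u=\psi^\pm$. This preserves $S$ and multiplies $c(s)$ by $(s-\epsilon)^{\pm1}$.
\item[(iii)] Take $\epsilon\notin\mathbb R$ and perform two steps, with $u=\psi^\pm(\cdot,\epsilon)$ and then with $A\bar u$ \cite{AIS}. The Wronskian $\Wr(u,\bar u)$ is a non-zero multiple of $\int_x^{\pm\infty}|u|^2$, so the resulting potential $V-2(\log \Wr(u,\bar u))''$ is smooth and real. This preserves $S$ and multiplies $c(s)$ by $|s-\epsilon|^{\pm2}$.
\end{itemize}
Given admissible data, fix a positive integer $K$ such that all zeros and poles of $R$ have modulus less than $K$ and
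\begin{equation}\label{K}
S\subset(-K,\infty),\qquad S\cap[K,\infty)=K+\N,\qquad c(n)=(-1)^nR(n)\ \text{ for }n\ge K .
\end{equation}
Start from $H_0+K$ and use (ii) and (iii) to obtain $|c|=|R|$ on $K+\N$. Then insert the remaining levels in decreasing order by (i), with $t=|c(s)|$. The signs come out right because (A2) fixes them. We have proved:

\medskip\noindent
(I) \emph{The map $H\mapsto(S,c)$ is a bijection from the partners of all orders onto the admissible pairs.}
\medskip

The family of \cite{CJT}, with its parameters $\varepsilon<\frac12$ and $|\beta|<\beta_c$, arises from one step (i). It has $S=\{\epsilon\}\cup\N$ with $\epsilon=\varepsilon-\frac12$, $R=-1$ and $c(\epsilon)=(\beta_c-\beta)/(\beta_c+\beta)$.

\subsection*{Algebraic structure}
A ladder operator of step $m$ is a differential operator $B\ne0$ with $[H,B]=-mB$, that is, an intertwiner from $H$ to $H+m$. By (\ref{rule}) types change by integers, so $m\in\mathbb Z$. The data of $H+m$ are $S+m$ and $c(\cdot-m)$. Accordingly we put, in lowest terms,
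\begin{equation}
\frac{r_+(E)}{r_-(E)}=(-1)^m\frac{R(E-m)}{R(E)},
\end{equation}
and let $\Delta_m$ be the set of $s\in S\cap(S+m)$ with $r_+(s)c(s)\ne r_-(s)c(s-m)$. Formula (\ref{P}) now yields:

\medskip\noindent
(II) \emph{The ladder operators of a partner have integer steps. For each $m\ge1$ those of step $m$, the lowering operators, are the operators $B_m\,q(H)$, where $q\ne0$ is a polynomial and $B_m$ is a unique real monic operator. It satisfies}
\begin{equation}
B_m^\dagger B_m=P_m(H),\qquad [B_m,B_m^\dagger]=P_m(H+m)-P_m(H),
\end{equation}
\emph{with the monic polynomial}
\begin{equation}\label{Pm}
P_m(E)=\pm\,r_+(E)\,r_-(E)\prod_{s\in S\triangle(S+m)}(E-s)\prod_{s\in\Delta_m}(E-s)^2 .
\end{equation}
\emph{The ladder operators of negative step are the adjoints of these, and those of step zero are the polynomials in $H$.}
\medskip

The set $S\setminus(S+m)$ has $m$ more elements than $(S+m)\setminus S$, so the order of $B_m$ is
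\begin{equation}\label{Nm}
N_m=m+2\bigl(\deg r_++|(S+m)\setminus S|+|\Delta_m|\bigr).
\end{equation}
The difference $N_m-m$ is bounded, since $La^mL^\dagger$ has step $m$ for any intertwiner $L$ from $H_0$. For the family of \cite{CJT}, other than the shifted oscillator, we recover $P_1=E(E-\epsilon)(E-\epsilon-1)$.

With suitable signs, the normalized eigenstates obey
\begin{equation}\label{act}
B_m|\phi_s\rangle=\sqrt{P_m(s)}\;|\phi_{s-m}\rangle ,
\end{equation}
and the result is zero exactly when $s-m\notin S$ or $s\in\Delta_m$. The non-zero matrix elements link the levels into finite and infinite ladders. To see which levels can lie on an infinite ladder, define
\begin{equation}
G=\{s\in S\cap\mathbb Z:\ R\text{ is finite at }s\text{ and }c(s)=(-1)^sR(s)\}.
\end{equation}
This set contains $K+\N$. Let $s\in G$ and $s-m\in S$. Then $s\notin\Delta_m$ means that $r_+/r_-$ takes the value $c(s-m)/c(s)$ at $s$, which is the same as $c(s-m)=(-1)^{s-m}R(s-m)$. Therefore
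\begin{equation}\label{link}
\text{for } s\in G:\qquad B_m|\phi_s\rangle\ne0\iff s-m\in G .
\end{equation}
Descending from high levels, we see that every infinite ladder lies in $G$. If $m\ge2K$, then $G+m\subset G$, and $G$ is the union of $m$ infinite ladders.

\subsection*{A moment problem}
The coherent states will lead to the following moment problem. Let $N\ge100$, and let $a_1,\dots,a_N$ be a list of complex numbers, invariant under conjugation, with
\begin{equation}\label{hyp}
-\tfrac14\le\operatorname{Re}a_i\le3,\qquad |\operatorname{Im}a_i|\le\frac1{12\log N},\qquad \prod_{i=1}^N a_i>0 .
\end{equation}
We show that \emph{the numbers $M_n=\prod_i(a_i)_n$, $n\in\N$, are the moments of a positive measure on $(0,\infty)$}. Here $(a)_n=a(a+1)\cdots(a+n-1)$, and $M_n>0$ by (\ref{hyp}).

We use Stieltjes' theorem \cite{ST}: a real sequence $(v_n)$ is the moment sequence of a positive measure on $[0,\infty)$ if and only if the Hankel forms $\sum v_{i+j+\ell}z_iz_j$, $\ell=0,1$, are non-negative for all finitely supported real $z$. Such \emph{Stieltjes sequences} are closed under products and pointwise limits. The plan is to find a factor of $M_{n+1}$ whose Hankel forms are bounded below by a diagonal form, and to absorb all defects in this margin. Lower bounds of this kind are known to characterize indeterminate moment problems \cite{BCI}.

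First we treat the factor $\gamma_n=\Gamma(4n+16)$. Put $\alpha=16+4\ell$, $f(x)=\sum z_nx^n$ and
\[
Q=\sum_{i,j}\gamma_{i+j+\ell}z_iz_j=\int_0^\infty f(y^4)^2\,y^{\alpha-1}e^{-y}dy .
\]
For $\zeta=e^{i\theta}$ with $|\theta|\le\pi/4$ we have $2\cos\theta-1\ge\sqrt2-1$, and the Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_n z_n\gamma_{n+\ell}\,\zeta^{-4n}\Bigr|^2=\Bigl|\int_0^\infty f(y^4)\,y^{\alpha-1}e^{-\zeta y}dy\Bigr|^2\le Q\,\gamma_\ell\,(\sqrt2+1)^{\alpha}.
\]
The mean of the left-hand side over $\theta$ is $\sum z_n^2\gamma_{n+\ell}^2$. Furthermore $(\sqrt2+1)^{20}<5\cdot10^7$ and
\[
\frac{\gamma_{n+\ell}^2}{\gamma_\ell\,\gamma_{2n+\ell}}=\frac{(\alpha)_{4n}}{(\alpha+4n)_{4n}}\ge\binom{8n}{4n}^{-1}\ge256^{-n}.
\]
With $\eta=10^{-8}$ we obtain, for $v=\gamma$,
\begin{equation}\label{margin}
\sum_{i,j}v_{i+j+\ell}z_iz_j\ \ge\ 2\eta\sum_i256^{-i}\,v_{2i+\ell}\,z_i^2,\qquad \ell=0,1 .
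\end{equation}
The same inequality holds for $v_n=\gamma_n\omega_n$ with any Stieltjes sequence $\omega$: replace $z_i$ by $z_ix^i$, multiply by $x^\ell$ and integrate against a measure for $\omega$.

Secondly, we show that $\tau_n=M_{n+1}=M_1\prod_i(a_i+1)_n$ is very close to such a sequence. As in the proof that $(b)_n$ is infinitely divisible for $b>0$ \cite{Berg}, we use an integral for its logarithm. Summing Frullani integrals gives, for $\operatorname{Re}b>0$,
\[
\log(b)_n=n\log b+\int_0^\infty e^{-bu}\,\frac{e^{-nu}-1+n(1-e^{-u})}{u(1-e^{-u})}\,du .
\]
Since $\gamma_n=\gamma_0\,256^n\prod_{k=0}^3(4+k/4)_n$, there are real constants $C_0,C_1$ with
\begin{equation}\label{levy}
\log\frac{\tau_n}{\gamma_n}=C_0+C_1n+\int_0^\infty h(u)\,\frac{e^{-nu}-1+n(1-e^{-u})}{u(1-e^{-u})}\,du ,
\end{equation}
where $h$ is the real function
\[
h(u)=\sum_{i=1}^Ne^{-(a_i+1)u}-\sum_{k=0}^3e^{-(4+k/4)u}.
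\]
Let $U=12\log N$ and define
\[
\delta_n=\int_U^\infty\frac{h(u)\,e^{-nu}}{u(1-e^{-u})}\,du,\qquad v_n=\tau_ne^{-\delta_n},\qquad \omega_n=v_n/\gamma_n .
\]
Then $\log\omega_n$ is an affine function of $n$ plus the part of the integral (\ref{levy}) over $[0,U]$. On that interval $\cos(u\operatorname{Im}a_i)\ge\frac12$, so $h(u)\ge(N/2-4)e^{-4u}\ge0$. Riemann sums exhibit $\omega$ as a limit of products of geometric sequences and sequences $\exp(te^{-nu})=\sum_k t^k(e^{-ku})^n/k!$ with $t\ge0$. Hence $\omega$ is a Stieltjes sequence, and $v$ satisfies (\ref{margin}).

For $u\ge U$ we have $|h(u)|\le(N+4)e^{-u/2}$ and $u(1-e^{-u})\ge50$. Thus $|\delta_n|\le N^{-5-12n}$, and so $|\tau_n-v_n|\le2\cdot10^{-10}\,32^{-n}v_n$. Using $v_{i+j+\ell}^2\le v_{2i+\ell}v_{2j+\ell}$ we get
\begin{align*}
\Bigl|\sum_{i,j}(\tau-v)_{i+j+\ell}z_iz_j\Bigr|
&\le2\cdot10^{-10}\Bigl(\sum_i32^{-i}\sqrt{v_{2i+\ell}}\,|z_i|\Bigr)^2\\
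&\le3\cdot10^{-10}\sum_i256^{-i}v_{2i+\ell}z_i^2 .
\end{align*}
Together with (\ref{margin}) this gives
\begin{equation}\label{tau}
\sum_{i,j}\tau_{i+j+\ell}z_iz_j\ \ge\ \eta\sum_i256^{-i}\,\tau_{2i+\ell}\,z_i^2,\qquad \ell=0,1 .
\end{equation}

Thirdly, we restore the moment $M_0=1$. For $0\le k<j$ the number $y=k+\operatorname{Re}a_i$ lies in $[-\frac14,j+2]$, and $(|y|+\frac14)/(y+j)\le\frac{13}{16}$ on this interval. Hence
\begin{equation}\label{ratio}
\frac{M_j^2}{M_{2j}}=\prod_{i=1}^N\prod_{k=0}^{j-1}\frac{|k+a_i|}{|k+j+a_i|}\le\Bigl(\frac{13}{16}\Bigr)^{Nj}\le10^{-9j}.
\end{equation}
We apply (\ref{tau}) with $\ell=1$ to the terms with $i,j\ge1$ and complete the squares:
\[
\sum_{i,j\ge0}M_{i+j}z_iz_j\ \ge\ z_0^2\Bigl(1-\frac1\eta\sum_{j\ge1}256^{j-1}\frac{M_j^2}{M_{2j}}\Bigr)\ \ge\ 0 .
\]
In the same way $\ell=0$ gives, for any number $M_{-1}$,
\[
\sum_{i,j\ge0}M_{i+j-1}z_iz_j\ \ge\ z_0^2\Bigl(M_{-1}-\frac1\eta\sum_{j\ge1}256^{j-1}\frac{M_{j-1}^2}{M_{2j-1}}\Bigr).
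\]
The last series converges by (\ref{ratio}), because $M_n$ is eventually increasing. For large $M_{-1}$ both forms are therefore non-negative. Stieltjes' theorem provides a measure $\nu$ on $[0,\infty)$ with moments $M_{n-1}$. The measure $x\,d\nu(x)$ lives on $(0,\infty)$ and has moments $M_n$, as required.

\subsection*{Non-linear coherent states}
By a coherent state we mean a function $\psi\in L^2(\mathbb R)$ with $B\psi=\mu\psi$ and $\mu\ne0$, for some lowering operator $B=B_mq(H)$. Pairing with $\phi_s$ gives
\begin{equation}\label{rec}
\mu\,\langle\phi_s|\psi\rangle=q(s+m)\sqrt{P_m(s+m)}\;\langle\phi_{s+m}|\psi\rangle ,
\end{equation}
with zero on the right if $s$ is the top of a finite ladder. So $\psi$ has no components on finite ladders. Every coherent state thus lies in the closed span ${\cal H}_G$ of the $\phi_s$ with $s\in G$.

Now assume that
\begin{equation}\label{m}
m>100,\qquad m\ge12K\log N_m .
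\end{equation}
This holds for all large $m$, since $N_m-m$ is bounded. Let $s$ be the bottom of one of the $m$ ladders that make up $G$. By (\ref{act}) the unnormalized states
\begin{equation}\label{cs}
|\mu,s\rangle=\sum_{n=0}^\infty\frac{\mu^n}{\sqrt{\rho_n}}\,|\phi_{s+nm}\rangle,\qquad \rho_n=\prod_{j=1}^nP_m(s+jm),
\end{equation}
are eigenstates of $B_m$ for all $\mu\in\mathbb C$. One root of $P_m$ is $s$. Call the others $\xi_1,\dots,\xi_N$, where $N=N_m-1\ge100$. Then
\begin{equation}
\rho_n=m^{nN_m}\,n!\prod_{i=1}^N(a_i)_n,\qquad a_i=1+\frac{s-\xi_i}{m},
\end{equation}
and $\langle\mu,s|\mu,s\rangle={}_0F_N(a_1,\dots,a_N;|\mu|^2/m^{N_m})$.

By (\ref{K}), (\ref{Pm}) and (\ref{link}), every root of $P_m$ has real part in $(-K,K+m)$ and imaginary part in $(-K,K)$. Hence
\[
-\frac{2K}m<\operatorname{Re}a_i<2+\frac{2K}m,\qquad|\operatorname{Im}a_i|<\frac Km .
\]
Also $\prod a_i>0$, because $\rho_1>0$. So (\ref{m}) implies (\ref{hyp}), and after a rescaling $\rho_n/n!$ is the moment sequence of a positive measure $\nu_s$ on $(0,\infty)$. The function
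\begin{equation}
\sigma_s(x)=\int_0^\infty e^{-x/y}\,\frac{d\nu_s(y)}{y},\qquad x>0,
\end{equation}
is smooth and strictly positive, and $\int_0^\infty x^n\sigma_s(x)\,dx=\rho_n$. Integration in polar coordinates gives the main result.

\medskip\noindent
(III) \emph{For every partner, the closed span of the coherent states of all lowering operators is ${\cal H}_G$. For every $m$ obeying (\ref{m}), the coherent states of $B_m$ alone satisfy}
\begin{equation}\label{unity}
\sum_{s\in G\setminus(G+m)}\ \int_{\mathbb C}\frac{d^2\mu}{\pi}\,\sigma_s(|\mu|^2)\,|\mu,s\rangle\langle\mu,s|
={\bf 1}-\sum_{s\in S\setminus G}|\phi_s\rangle\langle\phi_s|
\end{equation}
\emph{weakly, with smooth, strictly positive densities $\sigma_s$. In particular, coherent states can resolve the unity on all of $L^2(\mathbb R)$ if and only if $G=S$.}
\medskip

A Krein--Adler potential is even, and its missing levels come in blocks of even length \cite{KA}. So it has $R=\pm1$ and $G=S$, and (\ref{unity}) holds with the full unit operator. The Meijer $G$-function cannot give this. If $s$ is the ground level and $n>s$ is a missing level, then $n+m$ is a root of $P_m$ with the negative parameter $(s-n)/m$, and the $G$-function is not integrable at the origin.

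The case $G=S$ is not confined to rational potentials. Every set $S\subset\mathbb Z$ obeying (A1) occurs: give $R$ one simple zero inside each missing block of odd length, and put $c(s)=(-1)^sR(s)$ with the overall sign fixed by (A2). In the family of \cite{CJT}, on the other hand, $G=S$ holds only for $\beta=0$ and $\varepsilon=-\frac12,-\frac52,\dots$. For all other parameters, no differential lowering operator can bring the ground state into the coherent states.

We have no closed form for $\sigma_s$, and the constants in (\ref{m}) are not optimized. The dependence on $K$, however, is best possible up to the logarithm. For the Krein--Adler potential with $S=\N\setminus\{K-2,K-1\}$ and $K\geq3$, completeness requires $S+m\subset S$, and hence $m\ge K$.

\subsection*{Quadratic algebras}
Finally we find the partners with a third-order lowering operator, up to an integer shift of the energy. By (\ref{Nm}) and (I), $N_1=1$ occurs only for the oscillator. Otherwise we need $N_1=3$ or $N_3=3$.

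Let $N_1=3$, and shift so that the infinite ladder is $\N$. The number of finite ladders is $|(S+1)\setminus S|+|\Delta_1|$, so (\ref{Nm}) leaves two cases.

In the first case $R=\pm1$ and there is one finite ladder $\{\epsilon,\dots,\epsilon+k-1\}$. Along both ladders $c(s-1)=-c(s)$. An interval $(n,n+1)$ with $n\in\N$ contains at most one level, and by (A2) an even number of them. Hence $\epsilon+k<1$.

In the second case $S=\N$ and $R(E-1)/R(E)$ has one zero and one pole. These are real and differ by an integer; call them, in increasing order, $\epsilon$ and $\epsilon+k$. Then $R=[(E-\epsilon)\cdots(E-\epsilon-k+1)]^{\pm1}$. Since $P_1(n)>0$ for $n\ge1$, the interval $[\epsilon,\epsilon+k]$ contains no positive integer, and again $\epsilon+k<1$.

Conversely, all such data have $N_1\le3$ by (\ref{Nm}). They belong to the potentials of \cite{BF}, generated by $u,au,\dots,a^{k-1}u$, and to their limiting cases in which $u$ decays at one end. In both cases
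\begin{equation}\label{fam1}
P_1=E(E-\epsilon)(E-\epsilon-k),\qquad \rho_n=n!\,(1-\epsilon)_n(1-\epsilon-k)_n .
\end{equation}
This is a product of moment sequences of gamma distributions, so a positive measure exists, as found in \cite{CJT,BCF}.

Now let $N_3=3$, and shift so that $\min S=0$. By (\ref{Nm}), $R=\pm1$ and all ladders are infinite, so $G=S$. By (A2) the missing levels come in blocks of even length. Together with $S+3\subset S$ this forces
\begin{equation}\label{fam3}
S=3\N\cup(3k+\N),\qquad P_3=E(E-3k-1)(E-3k-2).
\end{equation}
Here $k=0$ is the oscillator, and $k\ge1$ gives the Okamoto potentials studied in \cite{HMZ}. Their coherent states (\ref{cs}) are complete in $L^2(\mathbb R)$. Suppose that $\int|\psi\rangle\langle\psi|\,d\lambda={\bf 1}$ for a positive measure $\lambda$ on some family of eigenstates of $B_3$. Then (\ref{rec}) gives
\[
\rho_n=\prod_{j=1}^nP_3(3j)=\int|\mu|^{2n}\,|\langle\phi_0|\psi\rangle|^2\,d\lambda ,
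\]
so $\rho$ is a Stieltjes sequence. In particular, $\rho_n/\rho_{n-1}=P_3(3n)$ is non-decreasing. For $k\ge2$ this is false, because $P_3(3k-3)=60(k-1)>6k=P_3(3k)$.

The case $k=1$ is the third-order operator of \cite{MQ,HHMZ}. Here $\rho_0=1$ and $\rho_n=6n(3n-3)!$ for $n\geq1$, so the functional $x^n\mapsto\rho_n$ is
\[
\Lambda(F)=F(0)+6\int_0^\infty F'(y^3)\,e^{-y}dy .
\]
If $\rho$ were a Stieltjes sequence, then $\Lambda(|f|^2)\ge0$ would hold for all polynomials $f$. By continuity it would hold on their closure in the norm
\[
\|f\|^2=|f(0)|^2+\int_0^\infty\bigl(|f(y^3)|^2+|f'(y^3)|^2\bigr)e^{-y}dy .
\]
Consider $f_z(x)=\sum_n(zx)^n/(3n)!$, for which $f_z(y^3)=\frac13\sum_{b^3=z}e^{by}$. The map $z\mapsto f_z$ is holomorphic in this norm on the star-shaped domain where all cube roots $b$ of $z$ have $\operatorname{Re}b<\frac12$. Its Taylor coefficients at $z=0$ are polynomials, so $f_z$ lies in their closure throughout the domain. The domain contains $(-1,0]$, and so $\Lambda(f_z^2)\ge0$ on this interval.

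On the other hand, $f_z^2=\frac13f_{8z}+\frac23f_{-z}$. Summing the series for $|z|<1$ and continuing analytically, we find
\[
\Lambda(f_z)=1+2z\int_0^1\frac{1-y}{1-zy^3}\,dy,\qquad -8<z<1 .
\]
The integral equals $\frac18(\log3+\pi/\sqrt3)$ at $z=-8$ and $\pi/(3\sqrt3)$ at $z=1$. Therefore
\begin{equation}
\lim_{z\to-1}\Lambda(f_z^2)=1-\frac23\log3-\frac{2\pi}{9\sqrt3}<0 ,
\end{equation}
since $\log3>1$ and $2\pi>3\sqrt3$. This contradiction completes the proof of the last result.

\medskip\noindent
(IV) \emph{Up to an integer shift of the energy, a partner other than the oscillator has a third-order lowering operator exactly in the cases (\ref{fam1}) and (\ref{fam3}) with $k\ge1$. In the first family the coherent states of this operator resolve the unity on the infinite ladder. In the second they are complete in $L^2(\mathbb R)$, but no positive measure makes them resolve the unity.}
\medskip

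Completeness alone therefore does not give a positive measure. By (III), the potentials (\ref{fam3}) nevertheless have a resolution of the full unity once $B_3$ is replaced by $B_m$ with $m$ large.

\end{document}
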